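# Existence of Poisson and Quantum Twist Automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a mutation loop lifts to a Poisson, or equivalently quantum, twist automorphism of an upper cluster algebra or a cluster Poisson algebra with coefficients. For a quantum upper cluster algebra, all loops lift after one finite extension of the coefficients. Without extension, we give a necessary and sufficient condition in terms of discriminant groups. The loops that lift form a subgroup, which has finite index under the full rank assumption. For skew-symmetric seeds of really full rank, every loop lifts to the cluster Poisson algebra. The main tool is an integral Witt theorem for arbitrary alternating lattices.

*2020 Mathematics Subject Classification:* 13F60; 17B63

## 1 Introduction

### 1.1 Background

**Cluster algebras.** A seed in the sense of Fomin and Zelevinsky [FZ] gives rise to an upper cluster algebra $\mathcal U^A$ and a cluster Poisson algebra $\mathcal U^X$ [FG]. The second algebra has a canonical Poisson bracket and quantization. The first has compatible Poisson brackets [GSV] and quantizations [BZ] when the extended exchange matrix $\widetilde B$ has full rank.

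The symmetries of the coefficient-free algebras come from *mutation loops*. These are sequences of mutations and relabelings that restore the unfrozen part of the exchange matrix. A loop usually changes the frozen part, so it need not act on the algebras with coefficients.

**Twist automorphisms.** One can try to repair this by a monomial change of variables. The model is the twist automorphism of a unipotent cell [BFZ], quantized in [KO]. Kimura, Qin and Wei [KQW] defined twist endomorphisms of $\mathcal U^A$ and $\mathcal U^X$ in general, and showed that the invertible ones permute well-behaved bases.

Their existence theorem [KQW, Theorem 3.19] is classical. If $\widetilde B$ has full rank, every loop lifts to a twist *endomorphism* of $\mathcal U^A$ once all roots of frozen variables are adjoined. No roots are needed if a maximal minor of $\widetilde B$ equals $\pm1$. These endomorphisms need not be invertible or Poisson, and only the Poisson ones can be quantized. The Poisson condition is a system of quadratic equations. It is solved in [KQW] for the Donaldson–Thomas (DT) loop, and for principal coefficients with their standard Poisson structure. We treat it for all seeds and all loops.

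### 1.2 Main results

**Preliminaries.** Fix a skew-symmetrizable seed $t$ and let $\Gamma$ be its group of mutation loops. For statements about Poisson or quantum automorphisms of $\mathcal U^A$, fix also a compatible Poisson structure $\Lambda$. For $\bullet\in\{A,X\}$, let $\Gamma^\bullet\subset\Gamma$ consist of the loops that lift to Poisson, equivalently quantum, twist automorphisms of $\mathcal U^\bullet$, with no roots adjoined.

**Constructions and results.** The following statements hold for arbitrary skew-symmetrizers.

- For every $\Lambda$, one can adjoin finitely many roots of frozen monomials to $\mathcal U^A$ so that *every* loop lifts to a quantum twist *automorphism* (Theorem 4.1). This strengthens [KQW, Theorem 3.19(1)] under the same hypothesis.
- A loop $\gamma$ lies in $\Gamma^\bullet$ if and only if $t$ and $\gamma t$ have isomorphic discriminant data (Theorem 4.2). For $\mathcal U^X$, no rank assumption is needed.
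- If $\widetilde B$ has full rank, then $\Gamma^\bullet$ is a subgroup of finite index, with an explicit bound (Theorem 4.4).

We also extend the two special cases of [KQW].

- For a *split* seed, $\Gamma^X=\Gamma$, and $\Gamma^A=\Gamma$ whenever $\Lambda$ satisfies an integrality condition (Theorem 5.3). Seeds with principal coefficients are split. So are skew-symmetric seeds for which the maximal minors of $\widetilde B$ are coprime.
- In the skew-symmetric case, a loop lifts for *all* coefficients and *all* quantizations if and only if it acts by $\pm1$ on the cokernel of the unfrozen exchange matrix (Theorem 5.4). The DT loop acts by $-1$.

These statements concern lifts of individual loops. We do not claim that the lifts can be chosen to form an action of $\Gamma$.

**Remark 1.1** (a comparison with earlier work). Classical twist endomorphisms of $\mathcal U^A$ are Fraser's quasi-homomorphisms. He characterized their existence by an inclusion of row lattices [Fr, Corollary 4.5] and proved a finite index theorem for surfaces. Chang and Schiffler [CS] studied quasi-automorphism groups for special coefficients and for finite and affine types. Their quasi-automorphisms need not be invertible or Poisson.

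Poisson quasi-cluster automorphisms appear in [GS]. The matrix equations for quantum quasi-homomorphisms appear in [KQW] and [CHL], and further examples of DT type appear in [JO]. We know of no earlier general solution of these equations.

Theorem 4.1 is a version of Witt's extension theorem with control of denominators. The other results rest on Theorem 3.2. Its closest predecessor is Ma's symplectic Eichler criterion [Ma]. That criterion treats one primitive vector in a nondegenerate lattice containing two unimodular hyperbolic planes, and in some further lattices. Earlier one-vector criteria of James and of Schellhammer are discussed there. Theorem 3.2 allows any number of vectors and any alternating lattice. For tuples in quadratic lattices, see [LY, Lu]. Our use of discriminant groups and gluing follows Nikulin [Ni].

### 1.3 Contents

Section 2 reduces the problem to one about isometries of lattices, which Section 3 solves. Section 4 proves the general existence theorems. Section 5 treats the special cases. Section 6 gives examples showing that the hypotheses cannot be dropped.

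### 1.4 Convention

Fix a finite set $I=I_{\rm uf}\sqcup I_{\rm f}$ and integers $d_i>0$ for $i\in I$. Put $D=\operatorname{diag}(1/d_i)$ and identify $I_{\rm uf}$ with $\{1,\dots,n\}$. Let $\iota$ be the $I\times I_{\rm uf}$ matrix of the inclusion $\mathbb Z^n\subset\mathbb Z^I$, and write $H_{\rm uf}=\iota^TH\iota$ for an $I\times I$ matrix $H$.

The $\mathbb Z$-span of the rows of a matrix $H$ is denoted by $\operatorname{Row}(H)$. For a skew-symmetric $I\times I$ matrix $\Omega$, put
$$\operatorname{Sp}(\Omega)=\{g\in GL_I(\mathbb Z)\mid g^T\Omega g=\Omega\}.$$
Identity maps are denoted by $1$, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

## 2 Preliminaries

### 2.1 Seeds and Poisson structures

We use the setting of [KQW, Section 2]. A seed $t$ has an integer $I\times I$ matrix $B$ such that $DB$ is skew-symmetric. Put $\widetilde B=B\iota$. The Laurent degrees of the $X$-variables and of the $A$-variables form lattices $N$ and $M^\circ$. Both are identified with $\mathbb Z^I$, with bases $e_i$ and $f_i$ respectively. Let $M^\circ_{\rm f}$ be spanned by the $f_j$, $j\in I_{\rm f}$.

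The Poisson structure and the quantization of $\mathcal U^X$ are determined by the skew-symmetric matrix $W=B^TD=-DB$. A *compatible Poisson structure* on $\mathcal U^A$ is a rational skew-symmetric matrix $\Lambda$, with bilinear form $\lambda$, such that
$$\Lambda\widetilde B=-D\iota. \tag{2.1}$$
One exists if and only if $\widetilde B$ has full rank. It satisfies $\widetilde B^T\Lambda\widetilde B=-W_{\rm uf}$.

### 2.2 Mutation loops

Consider the group generated by the mutations and by the permutations of $I_{\rm uf}$ that preserve the $d_k$. It acts on labeled seeds, as in [KP]. Let $\Gamma$ be the stabilizer of $B_{\rm uf}$. After relabeling, the seeds in the mutation class of $t$ that are *similar* to $t$ in the sense of [KQW] are exactly the seeds $t'=\gamma t$, $\gamma\in\Gamma$. We mark the data of $t'$ by primes.

By [KQW, Theorem 2.11, Proposition 2.14 and Lemma 2.15], there are matrices
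$$E=\begin{pmatrix}C&*\\0&1\end{pmatrix},\qquad F=\begin{pmatrix}*&0\\ *&1\end{pmatrix}$$
in $GL_I(\mathbb Z)$ such that
$$E^TWE=W',\qquad F^T\Lambda F=\Lambda',\qquad FB'=BE,\qquad E^TDF=D. \tag{2.2}$$
Here $C$ is the $C$-matrix of $\gamma$, which depends only on $\gamma$ and $B_{\rm uf}$. Since $W'_{\rm uf}=W_{\rm uf}$, we obtain
$$C^TW_{\rm uf}C=W_{\rm uf},\qquad F\widetilde B'=\widetilde BC. \tag{2.3}$$

The cluster modular group of $B_{\rm uf}$ is the quotient of $\Gamma$ by the loops that fix all unfrozen $X$-variables. These loops have $C=1$.

### 2.3 Variation maps

The following is the matrix form of [KQW, Definitions 3.6 and 4.2].

**Definition 2.1.** An *$A$-variation map* from $t$ to $t'$ is a rational $I\times I$ matrix $U$ with $\iota^TU=\iota^T$ and $U\widetilde B=\widetilde B'$. It is *Poisson* if $U^T\Lambda'U=\Lambda$.

An *$X$-variation map* is a rational $I\times I$ matrix $V$ with $V\iota=\iota$ and $V^TW'\iota=W\iota$. It is *Poisson* if $V^TW'V=W$.

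We call $U$ and $V$ *compatible* if $UB=B'V$.

We use the following facts from [KQW, Sections 3 and 4].

1. If $U$ is integral, the monomial map $A^m\mapsto(A')^{Um}$ followed by the mutation map is an endomorphism $\operatorname{tw}^A$ of the classical algebra $\mathcal U^A$. Likewise, an integral $V$ gives $\operatorname{tw}^X$. We say that these *twist endomorphisms* lift $\gamma$. They are *twist automorphisms* when the variation map lies in $GL_I(\mathbb Z)$.
2. The same formulas define quantum twist endomorphisms exactly when the variation maps are Poisson.
3. For rational $U$, these statements hold for the algebra $\mathcal U^A_{\mathcal Z^{\mathbb Q}}$ obtained by adjoining all $A^u$, $u\in(M^\circ_{\rm f})_{\mathbb Q}$. Invertibility is then taken over $\mathbb Q$, and roots of the quantum parameter are adjoined as needed.
4. An invertible integral Poisson variation map from a seed $s$ to a seed $s'$ induces one from $\mu_ks$ to $\mu_ks'$ [KQW, Propositions 3.12 and 4.11].

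Compatibility gives the classical identity $p^*\operatorname{tw}^X=\operatorname{tw}^Ap^*$, where $p^*X^m=A^{Bm}$.

Choose positive integers $d,d'$ such that $dW$ and $d'\Lambda$ are integral. To treat both sides together, put
$$(\Omega,x,T)=\begin{cases}(d'\Lambda,\ \widetilde B,\ F),&\bullet=A,\\ (dW,\ \iota,\ E),&\bullet=X.\end{cases}$$
By (2.2) and (2.3),
$$T^T\Omega T=\Omega',\qquad Tx'=xC,\qquad (xC)^T\Omega(xC)=x^T\Omega x. \tag{2.4}$$

**Lemma 2.2.** *A rational matrix $H$ is a Poisson $\bullet$-variation map if and only if $H^T\Omega'H=\Omega$ and $Hx=x'$. Equivalently, $g=TH$ satisfies*
$$g^T\Omega g=\Omega,\qquad gx=xC.$$
*In particular, $\gamma\in\Gamma^\bullet$ if and only if $gx=xC$ for some $g\in\operatorname{Sp}(\Omega)$.*

*Proof.* We must check that the two equations for $H$ imply the remaining condition in Definition 2.1. For $\bullet=X$, we have $H^TW'\iota=H^TW'H\iota=W\iota$. For $\bullet=A$, we have $H^T\Lambda'\widetilde B'=\Lambda\widetilde B$. By (2.1) this reads $H^TD\iota=D\iota$, so $H^T\iota=\iota$. The statements about $g$ follow from (2.4). ∎

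## 3 Isometries of alternating lattices

Let $\mathcal V$ be a finite-dimensional $\mathbb Q$-vector space with an alternating form $\beta$, possibly degenerate. Let $L\subset\mathcal V$ be a finitely generated subgroup with $\beta(L,L)\subset\mathbb Z$. It need not span $\mathcal V$.

Let $\mathcal E(L)$ be the additive group generated by the maps $w\mapsto\beta(a,w)b$, where $a,b\in L$. It is closed under composition. Hence the invertible isometries $g$ of $\mathcal V$ with $g^{\pm1}-1\in\mathcal E(L)$ form a group $G(L)$. Its elements map $L$ onto $L$ and fix every vector orthogonal to $L$.

### 3.1 Moving one vector

**Lemma 3.1.** *Let $x,y\in\mathcal V$ satisfy $y-x\in L$ and $\beta(L,x)=\beta(L,y)=\mathbb Z$. Then $gx=y$ for some $g\in G(L)$.*

*Proof.* We use twice that a group is not the union of two proper subgroups.

(i) We may assume that $s:=\beta(y,x)\ne0$. Indeed, suppose $s=0$ and choose $a\in L$ with $\beta(a,x)\beta(a,y)\neq0$. The transvection $\tau w=w+\beta(a,w)a$ belongs to $G(L)$. The pair $(\tau x,y)$ satisfies the hypotheses, and $\beta(y,\tau x)=\beta(a,x)\beta(y,a)\ne0$.

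(ii) Put $a_1=y-x$, so that $\beta(a_1,x)=\beta(a_1,y)=s$. For each prime $p$ dividing $s$, some element of $L/pL$ pairs nontrivially modulo $p$ with both $x$ and $y$. The Chinese remainder theorem gives $a_2\in L$ such that $\beta(a_2,x)$ and $\beta(a_2,y)$ are prime to $s$. Define $j\colon\mathbb Q^2\to\mathcal V$ and $\rho\colon\mathcal V\to\mathbb Q^2$ by
$$j\binom{u_1}{u_2}=u_1a_1+u_2a_2,\qquad \rho(w)=\binom{\beta(a_1,w)}{\beta(a_2,w)}.$$
The map $j$ need not be injective. Both $\rho(x)$ and $\rho(y)$ are primitive integer vectors, and $y-x\in j\mathbb Z^2$.

These properties persist when we change $(a_1,a_2)$ by $GL_2(\mathbb Z)$. So we may assume $\rho(x)=(1,0)^T$ and $y-x=u_1a_1+u_2a_2$ with $u_1,u_2\in\mathbb Z$.

(iii) Put $c=\beta(a_1,a_2)$. Then $\rho j=cJ$ and $\rho(y)=(1+cu_2,-cu_1)^T$. Since $\rho(y)$ is primitive, there are integers $q_1,q_2$ with
$$q_1(1+cu_2)-q_2cu_1=u_2.$$
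For $Q=\left(\begin{smallmatrix}u_1&q_1\\u_2&q_2\end{smallmatrix}\right)$, this says that $\kappa:=u_2-q_1+c\det Q$ is zero.

Set $g=1+jQ\rho$. Then $g-1\in\mathcal E(L)$ and $gx=y$. Moreover,
$$\beta(gw,gw')-\beta(w,w')=\rho(w)^T\big(Q^T-Q+cQ^TJQ\big)\rho(w')=\kappa\,\rho(w)^TJ\rho(w')=0.$$
Finally, $\det(1+cQJ)=1+c\kappa=1$. Hence $g$ has the inverse $1-j(1+cQJ)^{-1}Q\rho$, which lies in $1+\mathcal E(L)$. ∎

### 3.2 Moving several vectors

For a linear map $x\colon\mathbb Q^n\to\mathcal V$, let $R(x)$ be the group of linear forms $\beta(a,x(\cdot))$ on $\mathbb Q^n$, where $a\in L$. We view $L\otimes R(x)$ as a group of linear maps $\mathbb Q^n\to\mathcal V$.

**Theorem 3.2.** *Let $x,y\colon\mathbb Q^n\to\mathcal V$ be linear maps, where $n$ is arbitrary. There exists $g\in G(L)$ with $gx=y$ if and only if*
$$x^*\beta=y^*\beta,\qquad R(x)=R(y),\qquad y-x\in L\otimes R(x). \tag{3.1}$$

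*Proof.* The conditions are necessary because $g$ is an isometry, $gL=L$, and $g-1\in\mathcal E(L)$. It follows that (3.1) persists when $x$ is replaced by $gx$ with $g\in G(L)$.

Assume (3.1). Choose a $\mathbb Z$-basis $\rho_1,\dots,\rho_r$ of $R=R(x)$, and vectors $p_i\in\mathbb Q^n$ with $\rho_i(p_j)=\delta_{ij}$. Put $x_i=x(p_i)$ and $y_i=y(p_i)$. Then $y_i-x_i\in L$, and the $x_i$ and $y_i$ pair integrally with $L$. Since $\rho_i\in R(x)=R(y)$, there are $a_i,b_i\in L$ with
$$\beta(a_i,x_j)=\beta(b_i,y_j)=\delta_{ij}.$$

Suppose that $x_j=y_j$ for all $j<k$, and put
$$L_k=\{a\in L\mid\beta(a,x_j)=0\text{ for }j<k\}.$$
This group contains $a_k$ and $b_k$. It contains $y_k-x_k$ because $x^*\beta=y^*\beta$. Lemma 3.1 gives $g\in G(L_k)\subset G(L)$ with $gx_k=y_k$, and $g$ fixes $x_j$ for $j<k$. Replace $x$ by $gx$ and continue.

After $r$ steps, the element $y-x$ of $L\otimes R$ vanishes on all the $p_i$. Hence it is zero. ∎

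Taking $L=\mathbb Z^I$ gives the following.

**Corollary 3.3.** *Let $\Omega$ be an integer skew-symmetric $I\times I$ matrix. Let $x,y$ be rational $I\times I_{\rm uf}$ matrices such that*
$$x^T\Omega x=y^T\Omega y,\qquad \operatorname{Row}(y-x)\subset\operatorname{Row}(\Omega x)=\operatorname{Row}(\Omega y).$$
*Then $gx=y$ for some $g\in\operatorname{Sp}(\Omega)$.*

### 3.3 Discriminant groups

For an integer skew-symmetric matrix $\Omega$, let $\operatorname{Disc}(\Omega)=\mathbb Z^I/\operatorname{Row}(\Omega)$, a quotient of the group of row vectors. Its torsion elements are the classes of the integer rows $u^T\Omega$ with $u\in\mathbb Q^I$. They carry the well-defined pairing
$$\big([u^T\Omega],[w^T\Omega]\big)\longmapsto u^T\Omega w\in\mathbb Q/\mathbb Z.$$
An *isometry* of discriminant groups is a group isomorphism that preserves this pairing. If $H\in GL_I(\mathbb Z)$ and $H^T\Omega'H=\Omega$, then $H^*[a]=[aH]$ defines an isometry $H^*\colon\operatorname{Disc}(\Omega')\to\operatorname{Disc}(\Omega)$.

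The next lemma is known for nondegenerate forms, see [Br]. We deduce it from Theorem 3.2.

**Lemma 3.4.** *Every isometry of $\operatorname{Disc}(\Omega)$ equals $g^*$ for some $g\in\operatorname{Sp}(\Omega)$.*

*Proof.* (i) Assume $\det\Omega\neq0$. Let $L=\mathbb Z^I$ carry the form $\beta$ with matrix $\Omega$, and let $L^\#\subset L_{\mathbb Q}$ be the dual lattice. The map $u\mapsto u^T\Omega$ identifies $L^\#/L$ with $\operatorname{Disc}(\Omega)$, and it identifies the action of $g^{-1}$ with $g^*$. So it suffices to lift each isometry $\phi$ of $L^\#/L$.

Give $L_{\mathbb Q}^3$ the form $\beta\oplus(-\beta)\oplus\beta$, and put
$$S_0=\{(a,b)\in L^\#\oplus L^\#\mid\phi[a]=[b]\},\qquad S=S_0\oplus L.$$
The lattice $S_0$ is integral and contains $L\oplus L$ with index $|\det\Omega|$. Therefore it is unimodular and has a symplectic basis.

Let $y\colon L\to S_0$ send the standard basis to an isotropic half of that symplectic basis. Let $x\colon L\to S$ be $x(b)=(0,b,b)$. Both images are isotropic. With respect to the lattice $S$, both $R(x)$ and $R(y)$ equal $\operatorname{Hom}(L,\mathbb Z)$. For $x$, this holds because the second projection maps $S_0$ onto $L^\#$. Thus (3.1) holds, and there is $g\in G(S)$ with $gx=y$.

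Over $\mathbb Q$, the orthogonal complement of the image of $x$ is $\{(a,b,b)\}$, and that of the image of $y$ is $y(L_{\mathbb Q})\oplus L_{\mathbb Q}$. Divide these complements by the respective images. The first and the third projection, respectively, identify the quotients with $(L_{\mathbb Q},\beta)$. In both cases the points of $S$ in the complement project onto $L$. Hence $g$ induces an element $g_0\in\operatorname{Sp}(\Omega)$, where $g_0a$ is the third component of $g(a,b,b)$.

For $a\in L^\#$, choose $b$ with $(a,b)\in S_0$. Then $(a,b,b)$ pairs integrally with $S$, so $(g-1)(a,b,b)\in S$. The third component gives $g_0a-b\in L$. Thus $g_0$ induces $\phi$.

(ii) In general, choose a basis in which $\Omega=\Omega_0\oplus0$ with $\det\Omega_0\ne0$. Then $\operatorname{Disc}(\Omega)=\operatorname{Disc}(\Omega_0)\oplus\mathbb Z^z$. An isometry has the form
$$(p,q)\longmapsto\big(\phi_0p+[qY],\ qg_1\big), \tag{3.2}$$
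where $\phi_0$ is an isometry, $Y$ is an integer matrix, and $g_1\in GL_z(\mathbb Z)$. Write $\phi_0=g_0^*$ by (i), and take $g=\left(\begin{smallmatrix}g_0&0\\Y&g_1\end{smallmatrix}\right)$. ∎

## 4 Existence of twist automorphisms

### 4.1 A finite extension of the coefficients

Let $K\subset(M^\circ_{\rm f})_{\mathbb Q}$ be a lattice containing $M^\circ_{\rm f}$. Let $\mathcal U^A_K$ be the algebra generated by $\mathcal U^A$ and the $A^u$, $u\in K$. It is a free $\mathcal U^A$-module of finite rank $[K:M^\circ_{\rm f}]$.

We have $\mathcal U^A_{\mathcal Z^{\mathbb Q}}=\bigoplus_u\mathcal U^AA^u$, where $u$ runs over representatives of $(M^\circ_{\rm f})_{\mathbb Q}/M^\circ_{\rm f}$. So, in any seed, $\mathcal U^A_K$ consists of the elements of $\mathcal U^A_{\mathcal Z^{\mathbb Q}}$ whose Laurent degrees lie in $\mathbb Z^I+K$.

**Theorem 4.1.** *Assume that $\widetilde B$ has full rank, and let $\Lambda$ be any compatible Poisson structure. There is a lattice $K$, depending only on $\widetilde B$ and $\Lambda$, with the following property. Every $\gamma\in\Gamma$ lifts to a Poisson (quantum) twist automorphism of $\mathcal U^A_{\mathcal Z^{\mathbb Q}}$ that restricts to an automorphism of $\mathcal U^A_K$.*

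*Proof.* Put $P=\widetilde B\mathbb Q^n\subset\mathbb Q^I$. By (2.1), we have $P^\perp=(M^\circ_{\rm f})_{\mathbb Q}$, and every linear form on $P$ equals $\lambda(w,\cdot)$ for some $w$.

Write $P=P_0\oplus P_1$, where $P_0=P\cap P^\perp=\widetilde B\ker B_{\rm uf}$. Then $P_1$ is nondegenerate. Choose vectors orthogonal to $P_1$ and dual to a basis of $P_0$. After adding suitable elements of $P_0$ to them, they span an isotropic subspace $P_2$. The space $P_0\oplus P_1\oplus P_2$ is nondegenerate. If $P_3$ is its orthogonal complement, then
$$\mathbb Q^I=P_0\oplus P_1\oplus P_2\oplus P_3,\qquad P^\perp=P_0\oplus P_3.$$
These choices do not involve $\gamma$.

By (2.3), the map $\widetilde Bu\mapsto\widetilde BCu$ is an isometry of $P$, so it preserves $P_0$. It therefore has the form $(1+b)(a\oplus s)$. Here $a\in GL(P_0)$, $s$ is an isometry of $P_1$, and $b\colon P_1\to P_0$ is extended by zero on $P_0$.

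Let $a^\vee$ be the contragredient of $a$ on $P_2$. Define an endomorphism $\nu$ of $\mathbb Q^I$ to be zero on $P_0\oplus P_3$ and to equal $b$ on $P_1$. On $P_2$, let it be the map to $P_1$ determined by
$$\lambda(\nu w,u)=-\lambda(w,bu),\qquad w\in P_2,\ u\in P_1.$$
Then $\nu^3=0$, and $\lambda(\nu w,w')+\lambda(w,\nu w')=0$ for all $w,w'$. Hence
$$g=\big(1+\nu+\tfrac12\nu^2\big)\,(a\oplus s\oplus a^\vee\oplus1)$$
is an invertible isometry with $g\widetilde B=\widetilde BC$. By Lemma 2.2, $U=F^{-1}g$ is an invertible rational Poisson variation map.

The entries of $g^{\pm1}$ are fixed polynomials over $\mathbb Q$ in the entries of the integer matrices $C^{\pm1}$. So there is an integer $r>0$, independent of $\gamma$, such that $rU^{\pm1}$ are integral. Since $\iota^TU^{\pm1}=\iota^T$, we get
$$U^{\pm1}\mathbb Z^I\subset\mathbb Z^I+\tfrac1rM^\circ_{\rm f}.$$

The lattice $K_0=\widetilde B(\mathbb Z^n\cap\ker B_{\rm uf})\oplus(P_3\cap\mathbb Z^I)$ spans $P^\perp$, and $gK_0=K_0$ for every $\gamma$. Since $F$ is the identity on $P^\perp$, also $UK_0=K_0$. Choose $r'$ such that $K=\frac1{r'}K_0$ contains $\frac1rM^\circ_{\rm f}$. Then every $U$ maps $\mathbb Z^I+K$ onto itself, which proves the claim. ∎

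### 4.2 A criterion without roots

With the notation of (2.4), the *discriminant data* of $t$ consist of the group $\operatorname{Disc}(\Omega)$, the subgroup $R^\bullet(t)=\operatorname{Row}(\Omega x)$ of $\mathbb Z^n$, and the homomorphism
$$\pi_t\colon\operatorname{Disc}(\Omega)\to\mathbb Z^n/R^\bullet(t),\qquad [a]\mapsto[ax].$$
For $\bullet=X$, we have $R^X(t)=\operatorname{Row}(dD\widetilde B)$, and $\pi_t$ forgets the frozen coordinates. For $\bullet=A$, we have $R^A(t)=\bigoplus_k(d'/d_k)\mathbb Z$ for every seed.

**Theorem 4.2.** *Let $\gamma\in\Gamma$ and $t'=\gamma t$. Then $\gamma$ lifts to a Poisson (quantum) twist automorphism of $\mathcal U^\bullet$ if and only if both of the following hold.*

1. *$R^\bullet(t)=R^\bullet(t')$.*
2. *There is an isometry $\phi\colon\operatorname{Disc}(\Omega')\to\operatorname{Disc}(\Omega)$ with $\pi_t\phi=\pi_{t'}$.*

*Proof.* Let $H\in GL_I(\mathbb Z)$ be a Poisson variation map. Then $\Omega'x'=H^{-T}\Omega x$, which gives (1). The isometry $\phi=H^*$ satisfies (2), because $aHx=ax'$.

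Conversely, assume (1) and (2), and write $R=R^\bullet(t)$. By Lemma 3.4, $\phi T^*=g_1^*$ for some $g_1\in\operatorname{Sp}(\Omega)$. For every integer row $a$, we have
$$[ag_1x]=\pi_t\phi[aT]=\pi_{t'}[aT]=[aTx']=[axC].$$
Thus $\operatorname{Row}(xC-g_1x)\subset R$. The matrices $\Omega g_1x=g_1^{-T}\Omega x$ and $\Omega xC=T^{-T}\Omega'x'$ both have row lattice $R$. By (2.4), $g_1x$ and $xC$ have the same Gram matrix.

Corollary 3.3 gives $g_2\in\operatorname{Sp}(\Omega)$ with $g_2g_1x=xC$. Now apply Lemma 2.2. ∎

If $\widetilde B$ has full rank, then $h\mathbb Z^n\subset R^\bullet(t)$ for some integer $h>0$, and the criterion is a finite check. Indeed, in (3.2) there are finitely many choices of $\phi_0$ and of the map $q\mapsto[qY]$. The matrix $g_1$ matters only modulo $h$, where it ranges over all matrices of determinant $\pm1$.

**Corollary 4.3.** *If $\operatorname{Row}(C-\varepsilon)\subset R^\bullet(t)$ for some sign $\varepsilon=\pm1$, then $\gamma\in\Gamma^\bullet$.*

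*Proof.* Write $R=R^\bullet(t)$. The hypothesis gives $RC\subset R$. Since $C^{-1}$ is an integer polynomial in $C$, we get $RC=R$. Apply Corollary 3.3 to $x$ and $\varepsilon xC$, and multiply the resulting isometry by $\varepsilon$. ∎

The case $C=-1$ is the DT loop of [KQW, Theorem 5.2]. The case $C=1$ shows that $\Gamma^\bullet$ contains the loops that are trivial in the cluster modular group.

### 4.3 Finite index

**Theorem 4.4.** *The set $\Gamma^\bullet$ is a subgroup of $\Gamma$. If $\widetilde B$ has full rank and $h>0$ is an integer with $h\mathbb Z^n\subset R^\bullet(t)$, then*
$$[\Gamma:\Gamma^\bullet]\le|GL_n(\mathbb Z/h\mathbb Z)|.$$
*In particular, a positive power of every loop then lifts to a quantum twist automorphism of $\mathcal U^\bullet$.*

*Proof.* Write $s\sim s'$ if the seeds $s,s'$ have the same unfrozen exchange matrix and are related by a Poisson $\bullet$-variation map in $GL_I(\mathbb Z)$. This is an equivalence relation by Lemma 2.2. It is preserved by relabelings, and by mutations (Section 2.3, fact 4). So $\Gamma$ permutes the equivalence classes in $\Gamma t$ transitively, and $\Gamma^\bullet$ is the stabilizer of the class of $t$.

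It remains to count the classes. Let $\gamma_1,\gamma_2$ be loops with $C_1\equiv C_2\pmod h$, and write $R=R^\bullet(t)$. Both $RC_1$ and $RC_2$ contain $h\mathbb Z^n$. So they are equal, and they contain the rows of $x(C_2-C_1)$. Corollary 3.3 gives $g\in\operatorname{Sp}(\Omega)$ with $gxC_1=xC_2$. By (2.4), $T_2^{-1}gT_1$ is a Poisson variation map from $\gamma_1t$ to $\gamma_2t$. Thus the class of $\gamma t$ depends only on $C$ modulo $h$. ∎

## 5 Twist automorphisms in special cases

### 5.1 Split seeds

Let $Z$ be an $I_1\times I_2$ matrix, where $I_1,I_2\subset I$. Put $Z^\dagger=D_{I_2}^{-1}Z^TD_{I_1}$, where $D_{I_1}$ and $D_{I_2}$ are the corresponding diagonal blocks of $D$. The operation $\dagger$ is involutive and reverses products. Call $Z$ *$D$-integral* if both $Z$ and $Z^\dagger$ are integral. This property passes to sums, products and submatrices.

We have $B^\dagger=-B$, $\iota^\dagger=\iota^T$ and $E^\dagger=F^{-1}$. So $B$, $\iota$, $E^{\pm1}$ and $C^{\pm1}$ are $D$-integral.

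**Definition 5.1.** The seed $t$ is *split* if $\widetilde B$ has a $D$-integral left inverse.

When all the $d_i$ are equal, this means that the maximal minors of $\widetilde B$ are coprime. This is the *really full rank* condition of [LS]. For arbitrary $d_i$, a seed with $\det B=\pm1$ is split, with left inverse $\iota^TB^{-1}$. This includes principal coefficients.

**Proposition 5.2.** *Let $H$ be an integer $I\times I$ matrix with $H^\dagger=-H$. Let $x,y$ be $D$-integral $I\times I_{\rm uf}$ matrices with $x^\dagger Hx=y^\dagger Hy$. Assume that $Hx$ and $Hy$ have $D$-integral left inverses. Then there is an invertible matrix $g$ such that $g^{\pm1}$ are $D$-integral, $g^\dagger Hg=H$, and $gx=y$.*

*Proof.* Suppose that the columns $x_j$ and $y_j$ agree for $j<k$. Regard column vectors as $I\times\{k\}$ matrices, and consider the alternating form
$$\beta(a,w)=a^\dagger Hw=d_k\,a^TDHw.$$
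Let $L$ be the group of $D$-integral $I\times\{k\}$ matrices that are orthogonal to $x_j$ for all $j<k$. Then $\beta(L,\mathbb Z^I)\subset\mathbb Z$ and $y_k-x_k\in L$.

Let $Z$ be a $D$-integral left inverse of $Hx$. The $k$-th column $a$ of $Z^\dagger$ satisfies $\beta(a,x_j)=\delta_{kj}$. So $a\in L$ and $\beta(L,x_k)=\mathbb Z$. In the same way, $\beta(L,y_k)=\mathbb Z$.

Lemma 3.1 gives $g\in G(L)$ with $gx_j=y_j$ for all $j\le k$. It satisfies $g^\dagger Hg=H$. The matrices $g^{\pm1}-1$ are sums of matrices $ba^\dagger H$ with $a,b\in L$, so they are $D$-integral. Finally, $Hgx$ has the $D$-integral left inverse $Zg^\dagger$. We may therefore replace $x$ by $gx$ and continue by induction. ∎

**Theorem 5.3.** *Let $t$ be a split seed and let $\gamma\in\Gamma$.*

1. *The loop $\gamma$ lifts to a Poisson (quantum) twist automorphism $\operatorname{tw}^X$ of $\mathcal U^X$, and to a compatible classical twist automorphism $\operatorname{tw}^A$ of $\mathcal U^A$.*
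2. *There are compatible Poisson structures $\Lambda$ such that $D^{-1}\Lambda$ is integral. For each of them, $\gamma$ lifts to a Poisson (quantum) twist automorphism of $\mathcal U^A$.*
3. *If $\det B\ne0$ and $\Lambda=B^{-T}D$, then the automorphism $\operatorname{tw}^A$ in (1) is Poisson.*

*Proof.* Let $Z$ be a $D$-integral left inverse of $\widetilde B$.

(1) Apply Proposition 5.2 with $H=B$, $x=\iota$ and $y=\iota C$. The equality $x^\dagger Hx=y^\dagger Hy$ is (2.3), and the left inverses are $Z$ and $C^{-1}Z$. We obtain $g\in\operatorname{Sp}(W)$ with $g\iota=\iota C$. So $V=E^{-1}g$ is a Poisson variation map, and $V^{\pm1}$ are $D$-integral.

Put $U=(V^\dagger)^{-1}\in GL_I(\mathbb Z)$. The Poisson condition $V^\dagger B'V=B$ gives $UB=B'V$. Hence $U\widetilde B=B'V\iota=\widetilde B'$. Also $\iota^TU=(V^{-1}\iota)^\dagger=\iota^T$. Thus $U$ is a variation map compatible with $V$.

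(2) The integer matrix
$$\Theta=Z^\dagger\iota^T-\iota Z-Z^\dagger B_{\rm uf}Z$$
satisfies $\Theta^\dagger=-\Theta$ and $\Theta\widetilde B=-\iota$. So $D\Theta$ is a compatible Poisson structure of the required kind.

Given any such $\Lambda$, apply Proposition 5.2 with $H=D^{-1}\Lambda$, $x=\widetilde B$ and $y=\widetilde BC$. The Gram matrices agree by (2.4). The matrices $Hx=-\iota$ and $Hy=-\iota C$ have the $D$-integral left inverses $-\iota^T$ and $-C^{-1}\iota^T$. The claim follows from Lemma 2.2.

(3) We have $FUB=FB'V=BEV=Bg$, so $FU=BgB^{-1}$. Since $B^T\Lambda B=-W$ and $g$ preserves $W$, the matrix $FU$ preserves $\Lambda$. ∎

For principal coefficients, (1) and (3) recover [KQW, Theorem 5.4].

### 5.2 Loops that lift for all coefficients

In this subsection all the $d_i$ equal $1$. Fix $B_{\rm uf}$ and a loop $\gamma$. An *extension* is a skew-symmetric seed, with any set of frozen vertices, whose unfrozen exchange matrix is $B_{\rm uf}$. By (2.3), $B_{\rm uf}C=C^{-T}B_{\rm uf}$. So right multiplication by $C$ acts on $\mathbb Z^n/\operatorname{Row}(B_{\rm uf})$.

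**Theorem 5.4.** *The following statements are equivalent.*

1. *The matrix $C$ acts on $\mathbb Z^n/\operatorname{Row}(B_{\rm uf})$ as a sign $\varepsilon=\pm1$.*
2. *For every extension, $\gamma$ lifts to compatible twist automorphisms $\operatorname{tw}^X$ and $\operatorname{tw}^A$ such that $\operatorname{tw}^X$ is Poisson and $\operatorname{tw}^A$ preserves every compatible Poisson structure.*
3. *For every extension with one frozen vertex, $\gamma$ lifts to a classical twist automorphism of $\mathcal U^A$.*

*Proof.* (1)⇒(2). First take the extension with principal coefficients, and a compatible $\Lambda$. Apply Theorem 3.2 to the form $\lambda$, the lattice $L=\widetilde B\mathbb Z^n$, and the maps $x=\widetilde B$ and $y=\varepsilon\widetilde BC$. Since $\widetilde B^T\Lambda\widetilde B=B_{\rm uf}$, we have $x^*\lambda=y^*\lambda$ and $R(x)=R(y)=\operatorname{Row}(B_{\rm uf})$. Statement (1) gives $y-x\in L\otimes R(x)$.

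Because $\widetilde B^T\Lambda=\iota^T$, the resulting isometry has the form $g=1+\widetilde BQ\iota^T$ for an integer $n\times n$ matrix $Q$. For a matrix of this form, (2.1) gives
$$g^T\Lambda g-\Lambda=\iota\,\big(Q^T-Q+Q^TB_{\rm uf}Q\big)\,\iota^T. \tag{5.1}$$
Together with $gx=y$, this yields
$$Q^T-Q+Q^TB_{\rm uf}Q=0,\qquad 1+QB_{\rm uf}=\varepsilon C. \tag{5.2}$$

These equations do not involve the coefficients. For an arbitrary extension, put
$$g_X=\varepsilon(1+\iota Q\iota^TB),\qquad g_A=\varepsilon(1+B\iota Q\iota^T).$$
Both matrices have determinant $\pm\det(1+QB_{\rm uf})=\pm1$. They satisfy $g_X\iota=\iota C$ and $g_AB=Bg_X$. By (5.2),
$$g_X^Tg_A=1-B\iota\,\big(Q^T-Q+Q^TB_{\rm uf}Q\big)\,\iota^T=1.$$
Hence $g_X^TBg_X=g_X^Tg_AB=B$, and $V=E^{-1}g_X$ is a Poisson variation map.

The matrix $U=F^{-1}g_A$ equals $V^{-T}$. It is therefore a compatible variation map, as in the proof of Theorem 5.3(1). Identity (5.1) holds for every extension and every compatible $\Lambda$. So $U$ is Poisson for all of them.

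(2)⇒(3) is clear.

(3)⇒(1). Take one frozen vertex, with an arbitrary row $z\in\mathbb Z^n$ in $\widetilde B$. Let $U\in GL_I(\mathbb Z)$ be a variation map. The matrix $FU$ is block lower triangular and invertible over $\mathbb Z$, so its last diagonal entry is $\pm1$. The last row of $FU\widetilde B=\widetilde BC$ then gives $zC\equiv\pm z$ modulo $\operatorname{Row}(B_{\rm uf})$. Thus $\mathbb Z^n/\operatorname{Row}(B_{\rm uf})$ is the union of the kernels of $C-1$ and $C+1$. One of these two subgroups must be the whole group. ∎

**Remark 5.5.** Statement (1) holds for all loops when the cokernel of $B_{\rm uf}$ is $0$ or $\mathbb Z$. This covers types $A_n$, $D_{2n+1}$, $E_6$, $E_7$ and $E_8$. In these types, Theorem 5.4 is an invertible and quantum version of the lifting result [CS, Theorem 1.2(1)].

## 6 Examples

### 6.1 Roots cannot be avoided in general

**Example 6.1.** Take $I_{\rm uf}=\{1,2\}$, $I_{\rm f}=\{3,4\}$, all $d_i=1$, and $B_{\rm uf}=0$. The loop $\gamma=\mu_1$ has $C=\operatorname{diag}(-1,1)$.

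(a) Take principal coefficients and
$$\Lambda=\begin{pmatrix}\frac13J&-1\\1&0\end{pmatrix}.$$
Suppose that $g\in\operatorname{Sp}(\Lambda)$ satisfies $g\widetilde B=\widetilde BC$, that is, $gf_3=-f_3$ and $gf_4=f_4$. Pairing with these vectors gives $gf_1\in-f_1+M^\circ_{\rm f}$ and $gf_2\in f_2+M^\circ_{\rm f}$. Then $\frac13=\lambda(gf_1,gf_2)\in-\frac13+\mathbb Z$, which is false.

So $\gamma\notin\Gamma^A$. The extension in Theorem 4.1 and the integrality condition in Theorem 5.3(2) cannot be omitted, even for principal coefficients.

(b) Take $B=\left(\begin{smallmatrix}0&-3\\3&J\end{smallmatrix}\right)$. Then $R^X(t)=R^X(t')=3\mathbb Z^2$. If $g\in\operatorname{Sp}(W)$ and $g\iota=\iota C$, then $ge_3\equiv-e_3$ and $ge_4\equiv e_4$ modulo $\mathbb Ze_1+\mathbb Ze_2$. Pairing these two vectors gives $1\equiv-1\pmod 3$. So $\gamma\notin\Gamma^X$, and condition (2) of Theorem 4.2 does not follow from condition (1).

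### 6.2 Infinite index without full rank

**Example 6.2.** Take $I_{\rm uf}=\{1,2,3,4\}$ and all $d_i=1$. Let $b_{12}=b_{23}=b_{34}=b_{41}=2$ and $b_{13}=b_{24}=0$. The mutation $\mu_3\mu_1$ negates $B_{\rm uf}$. Following it by the relabeling $(12)(34)$ gives a loop $\gamma$, familiar from $q$-Painlevé dynamics [BGM]. Its $C$-matrix is given by
$$Ce_1=2e_1+e_2,\qquad Ce_2=-e_1,\qquad Ce_3=2e_3+e_4,\qquad Ce_4=-e_3.$$
The kernel of $B_{\rm uf}$ is spanned by $u=e_2+e_4$ and $w=e_1+e_2+e_3+e_4$. We have $Cw=w$ and $Cu=u-w$.

Add one frozen vertex with row $(1,0,0,0)$, so that $\ker\widetilde B=\mathbb Qu$. Applying (2.3) repeatedly gives
$$\ker\widetilde B(\gamma^jt)=\mathbb Q\,C^{-j}u=\mathbb Q(u+jw).$$
A variation map of either kind between two of these seeds, even a rational one, forces their kernels to coincide. So no $\gamma^j$ with $j\neq0$ lifts to a twist endomorphism.

Hence Theorem 4.4 needs the full rank assumption. The example also shows that Fraser's finite index theorem for surfaces does not extend to all cluster algebras.

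### 6.3 A unit minor does not suffice

**Example 6.3.** Take six unfrozen vertices with skew-symmetrizers $(1,1,1,7,7,7)$, and
$$B_{\rm uf}=\begin{pmatrix}0&H\\-7H^T&0\end{pmatrix},\qquad H=\begin{pmatrix}2&-1&0\\0&2&-1\\-1&0&2\end{pmatrix}.$$
Let $z_1,\dots,z_6$ be the unit row vectors. Add four frozen vertices with $d_j=1$ and rows $z_1,\dots,z_4$. Together with the first two rows of $B_{\rm uf}$, they form a maximal minor of $\widetilde B$ equal to $\pm1$. So the relabeling $\gamma=(123)(456)$, which is a loop, lifts to a twist endomorphism of $\mathcal U^A$ by [KQW, Theorem 3.19(2)].

Modulo $7$, the quotient $\mathbb Z^6/\operatorname{Row}(B_{\rm uf})$ has the basis $z_1,\dots,z_4$, and in it $z_5=2z_4$ and $z_6=4z_4$. The frozen rows of $\widetilde B'$ are $z_3,z_1,z_2,z_6$. Therefore every integral $A$-variation map satisfies $\det U\equiv4\pmod 7$, and none is invertible over $\mathbb Z$.

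Thus, for unequal skew-symmetrizers, the unit minor hypothesis cannot replace the split hypothesis in Theorem 5.3.
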